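\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\S{{\mathcal S}}
\newcommand\Al{\operatorname{Allow}}
\newcommand\fl[1]{\lfloor#1\rfloor}

\title{A short proof of the formula for the shift-complexity of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The shift-complexity of a permutation $\pi$ is the infimum of the bases $\beta>1$ for which some orbit of $x\mapsto\beta x \bmod 1$ begins with terms ordered like the entries of $\pi$.
Elizalde expressed this number as a root of an explicit polynomial.
In this paper we give a short proof of his theorem, including the fact that the infimum is never attained.
We attach to $\pi$ an eventually periodic sequence of real numbers, and we show that $\pi$ is realized exactly when one particular term is less than $1$.
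When it is, a small perturbation of the sequence gives the required orbit.
\end{abstract}

\section{Introduction}

The orbits of a piecewise monotone interval map display only exponentially many of the $n!$ possible order patterns of length $n$~\cite{BKP}, whereas a random time series eventually displays all of them.
This leads to the problem of deciding which patterns a given map realizes.
For multiplication by an integer modulo $1$, the problem was studied in~\cite{AEK} and solved in~\cite{Elishifts}.

Multiplication by a real number $\beta>1$ corresponds to the $\beta$-shift, which goes back to R\'enyi~\cite{Ren} and Parry~\cite{Par}.
Elizalde~\cite{Elibeta} proved that the $\beta$-shift realizes $\pi$ precisely when $\beta$ exceeds a threshold $B(\pi)$, and his main theorem identifies this threshold as the only root in $[1,\infty)$ of a polynomial $P_\pi$.
His proof builds on the integer case. It compares three orderings of infinite words, constructs words inducing $\pi$ in three separate cases, and shows that these words are optimal, in one case only in the limit.
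We know of no other proof. The analogous results for negative bases~\cite{CS,EMneg} are also obtained by constructing words.

Our purpose is to prove the theorem directly on the unit interval, for one $\beta$ at a time.
We write down a candidate orbit, and we look at the pair of its terms that violates the order $\pi$ by the largest amount.
One more step of the map would multiply this amount by $\beta$, so the amount is zero.
Only ties remain, and they are all broken correctly when the starting point is moved slightly to the right.
The argument needs neither the integer case nor a description of the admissible digit sequences.
Parry's theorem is quoted only to check that the map on words and the map on the interval have the same patterns.

Several ingredients come from earlier work.
The digits $z_i$ and their minimality are from~\cite{Elishifts}, and so is the device of advancing a pair of indices and replacing the last index by its neighbor in $\pi$; see Proposition~2.12 there, and also \cite[Proposition~5 and Lemma~7]{CS}.
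Charlier and Steiner~\cite[Theorem~1]{CS} state their result for negative bases in terms of a single eventually periodic word, as we do in Theorem~\ref{th:criterion}.
Eventually periodic points appear as endpoints of the intervals that induce a pattern in~\cite{AEK,Archer,EMsigned}.
For periodic orbits and integer multipliers, Petersen and Zakeri~\cite{PZ} also construct orbits without words, using the Perron--Frobenius theorem.
Our contribution is the extremal argument of Lemma~\ref{lem:order} and its use, through a perturbation, in place of the constructions in~\cite{Elibeta}.

Section~\ref{sec:background} contains the definitions.
In Section~\ref{sec:orbits} we reduce the realizability of $\pi$ to one inequality, and in Section~\ref{sec:equations} we clear denominators to obtain Elizalde's theorem.
Section~\ref{sec:examples} illustrates the proof on small permutations.

\section{Background and notation}\label{sec:background}

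We write $[n]=\{1,\dots,n\}$, and $\{y\}=y-\fl{y}$ for the fractional part of $y$.

\subsection{Allowed patterns and $\beta$-shifts}

Let $f$ map a totally ordered set to itself. A permutation $\pi\in\S_n$ is {\em realized} by $f$ if there are points $y_1,\dots,y_n$ with $y_{i+1}=f(y_i)$ such that $y_i<y_j$ whenever $\pi(i)<\pi(j)$.
The realized permutations form the set $\Al(f)$.

For $\beta>1$, let $M_\beta(y)=\{\beta y\}$ on $[0,1)$.
The {\em expansion} of $y\in[0,1)$ is the infinite word whose $i$th letter is $\fl{\beta M_\beta^{i-1}(y)}$.
Taking expansions is strictly increasing for the lexicographic order, and it turns $M_\beta$ into deletion of the first letter.
Let $a$ be the letter $\fl{\beta}$ followed by the expansion of $\{\beta\}$, and let $W(\beta)$ consist of the infinite words over $\{0,1,2,\dots\}$ all of whose suffixes are less than $a$.
As in~\cite{Elibeta}, the {\em $\beta$-shift} $\Sigma_\beta$ is deletion of the first letter on $W(\beta)$, and the {\em shift-complexity} of $\pi$ is
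$$B(\pi)=\inf\{\beta>1:\pi\in\Al(\Sigma_\beta)\}.$$

By Parry's theorem~\cite{Par}, every expansion lies in $W(\beta)$, and every word of $W(\beta)$ that ends in $0^\infty$ is an expansion.
If the first $n$ suffixes of a word in $W(\beta)$ are distinct, then replacing a sufficiently distant tail by $0^\infty$ preserves their order and keeps the word in $W(\beta)$.
Hence $\Al(\Sigma_\beta)=\Al(M_\beta)$, and from now on we work with $M_\beta$.

\subsection{The digits of a permutation}

Fix $\pi\in\S_n$ with $n\ge2$, and put
$$c=\pi(n),\qquad \ell=\pi^{-1}(n),\qquad k=\pi^{-1}(c-1)\ \mbox{ if } c\neq1.$$
The word $\zeta=z_1\dots z_{n-1}$ of~\cite{Elishifts,Elibeta} is defined as follows.
List the indices $1,\dots,n-1$ by increasing value of $\pi$.
When $i$ is immediately followed by $j$ in the list and $\pi(i+1)>\pi(j+1)$, separate them by a bar.
If $\pi$ ends in $21$, put one more bar at the start of the list.
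Then $z_i$ counts the bars that precede $i$.
For instance, $\pi=1423$ gives the list $1\,|\,3\,|\,2$ and the word $\zeta=021$.

We will use two immediate properties of these digits.
\begin{itemize}
\item[(Z1)] If $i,j<n$ and $\pi(i)<\pi(j)$, then either $z_i<z_j$, or $z_i=z_j$ and $\pi(i+1)<\pi(j+1)$.
\item[(Z2)] If $c=1$, then $z_{n-1}\ge1$.
\end{itemize}
The first holds because $\pi(i+1)$ increases as $i$ runs along a stretch of the list with no bars.
For the second, either $n-1$ is first in the list, so that $\pi$ ends in $21$, or its predecessor $i$ satisfies $\pi(i+1)>1=\pi(n)$. In both cases there is a bar just before $n-1$.

\section{Finding $B(\pi)$: from permutations to orbits}\label{sec:orbits}

Extend $\zeta$ to the infinite word
$$z_1z_2z_3\ldots=\begin{cases}\zeta\,0^\infty & \mbox{if } c=1,\\ \zeta\,(z_k\dots z_{n-1})^\infty & \mbox{if } c\neq1,\end{cases}$$
and for $\beta>1$ and $i\ge1$ define
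$$x_i=x_i(\beta)=\frac{z_i}{\beta}+\frac{z_{i+1}}{\beta^2}+\frac{z_{i+2}}{\beta^3}+\cdots.$$
These numbers are nonnegative and satisfy
\begin{equation}\label{eq:rec}
\beta x_i=z_i+x_{i+1}.
\end{equation}
Moreover, $x_n=0$ if $c=1$, and $x_n=x_k$ if $c\neq1$.

\begin{theorem}\label{th:criterion}
Let $\beta>1$. Then $\pi\in\Al(M_\beta)$ if and only if $x_\ell<1$.
\end{theorem}

The main step is to show that, when $x_\ell<1$, the numbers $x_1,\dots,x_n$ are ordered like $\pi$ once ties are broken from left to right.

\begin{lemma}\label{lem:order}
Assume that $x_\ell<1$. If $\pi(i)<\pi(j)$, then either $x_i<x_j$, or $x_i=x_j$ and $i<j$.
\end{lemma}

\begin{proof}
Let
$$\mu=\max\{x_i-x_j : i,j\in[n],\ \pi(i)\le\pi(j)\}\ge0,$$
and call a pair $(i,j)$ {\em tight} if $\pi(i)<\pi(j)$ and $x_i-x_j=\mu$.
We have to prove that $\mu=0$ and that every tight pair has $i<j$. We first show that
\begin{equation}\label{eq:advance}
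\mbox{if $(i,j)$ is tight and $i,j<n$, then $\mu=0$ and $(i+1,j+1)$ is tight.}
\end{equation}
By~(\ref{eq:rec}), we have $\beta\mu=z_i-z_j+x_{i+1}-x_{j+1}$. If $z_i<z_j$, then, since $\pi(i+1)\le n=\pi(\ell)$,
$$\beta\mu\le x_{i+1}-1<x_{i+1}-x_\ell\le\mu,$$
which is impossible. So (Z1) gives $z_i=z_j$ and $\pi(i+1)<\pi(j+1)$.
Then $\beta\mu=x_{i+1}-x_{j+1}\le\mu$, and~(\ref{eq:advance}) follows.
In particular, any tight pair can be advanced, staying tight, until one of its indices equals $n$.

If $c=1$, then $x_j>0=x_n$ for all $j<n$ by (Z2), so no tight pair contains $n$. Hence there are no tight pairs at all, $\mu=0$, and we are done.

Now let $c\neq1$. Since $x_k=x_n$ and the values $\pi(k),\pi(n)$ are consecutive, a tight pair other than $(k,n)$ stays tight when $n$ is replaced by $k$.
If $\mu$ were positive, there would be such a pair, and after the replacement it would contradict~(\ref{eq:advance}).
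Thus $\mu=0$, and $(k,n)$ is tight.

Finally, suppose that some tight pair has its larger index first. Advancing it, we reach a tight pair of the form $(n,j)$.
Take the largest $j$ for which $(n,j)$ is tight, and the largest $i$ for which $(i,n)$ is tight.
Then $\pi(i)<\pi(n)<\pi(j)$ and $x_i=x_n=x_j$, so $(i,j)$ is tight.
Advancing this pair by $m=n-\max(i,j)\ge1$ steps gives a tight pair $(n,j+m)$ or $(i+m,n)$, against the choice of $j$ or of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Assume that $x_\ell<1$. By Lemma~\ref{lem:order}, $0\le x_i\le x_\ell<1$ for all $i\in[n]$, and for small $\varepsilon>0$ the numbers
$$y_i=x_i+\varepsilon\beta^i\qquad(i\in[n])$$
lie in $[0,1)$ and are ordered like $\pi$.
By~(\ref{eq:rec}) they satisfy $\beta y_i=z_i+y_{i+1}$, so $y_{i+1}=M_\beta(y_i)$ for $i<n$. Therefore $\pi\in\Al(M_\beta)$.

Conversely, let $y_1,\dots,y_n$ be any orbit of $M_\beta$ ordered like $\pi$, and for $i<n$ let $d_i=\beta y_i-y_{i+1}=\fl{\beta y_i}$.
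These nonnegative integers increase weakly along the list defining $\zeta$.
They increase strictly across a bar between $i$ and $j$, since there $y_i<y_j$ and $y_{i+1}>y_{j+1}$.
If the list starts with a bar, then its first index is $n-1$, and $d_{n-1}>0$ because $y_{n-1}>y_n$.
Hence $d_i\ge z_i$ for all $i<n$.

By~(\ref{eq:rec}), the differences $\delta_i=y_i-x_i$ then satisfy $\beta\delta_i\ge\delta_{i+1}$, and so $\delta_i\ge\beta^{i-n}\delta_n$ for all $i\in[n]$.
If $c=1$, we have $\delta_n=y_n\ge0$.
If $c\neq1$, then $y_n>y_k$ gives $\delta_n>\delta_k\ge\beta^{k-n}\delta_n$, which forces $\delta_n>0$.
In both cases $\delta_\ell\ge0$, that is, $x_\ell\le y_\ell<1$.
\end{proof}

\section{Finding $B(\pi)$: the polynomial}\label{sec:equations}

We can now prove Theorem~6.1 of~\cite{Elibeta}, together with Proposition~5.10 of that paper.
For a finite word, write $p_{u_1\dots u_r}(\beta)=\beta^r-u_1\beta^{r-1}-\dots-u_r$.

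\begin{theorem}[\cite{Elibeta}]\label{th:main}
Let $\pi\in\S_n$ with $n\ge2$, and set
$$P_\pi=\left\{\begin{array}{lll}
p_{z_\ell\dots z_{n-1}} & \mbox{if } c=1, & \mathrm{(a)}\\
p_{z_\ell\dots z_{n-1}z_k\dots z_{\ell-1}}-1 & \mbox{if } c\neq1 \mbox{ and } \ell>k, & \mathrm{(b)}\\
p_{z_\ell\dots z_{n-c}} & \mbox{if } c\neq1,\ \ell<k, \mbox{ and $\pi$ ends in } 12\dots c, & \mathrm{(c)}\\
p_{z_\ell\dots z_{n-1}}-p_{z_\ell\dots z_{k-1}} & \mbox{otherwise.} & \mathrm{(d)}
\end{array}\right.$$
Then $P_\pi$ has exactly one root in $[1,\infty)$, and this root is $B(\pi)$.
For $\beta>1$, we have $\pi\in\Al(\Sigma_\beta)$ if and only if $\beta>B(\pi)$.
\end{theorem}

Cases (c) and (d) are separated to avoid a spurious root at $\beta=1$. The next lemma accounts for this distinction.

\begin{lemma}\label{lem:zeros}
In case {\rm(c)}, $z_i=0$ for all $i>n-c$, but $z_\ell,\dots,z_{n-c}$ are not all zero.
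In case {\rm(d)}, $z_k,\dots,z_{n-1}$ are not all zero.
\end{lemma}

\begin{proof}
The digits do not depend on $\beta$, so we may take $\beta$ large enough that $x_\ell<1$.
In case~(c), the list defining $\zeta$ begins with $n-c+1,\dots,n-1$, with no bars before or among them, and $k=n-1$. Thus $z_i=0$ for all $i>n-c$.
Since $\ell<n$, Lemma~\ref{lem:order} gives $x_\ell>x_n=0$, so some digit $z_i$ with $i\ge\ell$ is nonzero.

In case~(d), suppose that $z_k=\dots=z_{n-1}=0$, so that $x_n=0$.
The indices $i\in[n]$ with $x_i=0$ form a final segment of $[n]$. By Lemma~\ref{lem:order}, $\pi$ takes the values $1,2,\dots$ on this segment, in that order.
Then $\pi$ ends in $12\dots c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\beta>1$ and $j\ge\ell$, iterating~(\ref{eq:rec}) gives
$$p_{z_\ell\dots z_{j-1}}(\beta)=\beta^{j-\ell}(1-x_\ell)+x_j.$$
In cases (a) and (c), take $j=n-c+1$, for which $x_j=0$.
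In case (b), take $j=\ell+n-k$, for which $x_j=x_\ell$ by periodicity.
In case (d), subtract the identity for $j=k$ from the one for $j=n$. We obtain
$$P_\pi(\beta)=(1-x_\ell)\cdot\begin{cases}
\beta^{n-c+1-\ell} & \mbox{in cases (a) and (c)},\\
\beta^{n-k}-1 & \mbox{in case (b)},\\
\beta^{n-\ell}-\beta^{k-\ell} & \mbox{in case (d)}.
\end{cases}$$
The second factor is positive, so Theorem~\ref{th:criterion} says that $\pi\in\Al(\Sigma_\beta)$ if and only if $P_\pi(\beta)>0$.
It remains to check that, on $[1,\infty)$, the polynomial $P_\pi$ has a single root and is positive exactly to the right of it.

In cases (a), (b) and (c), we have $P_\pi=p_{u_1\dots u_r}$ for nonnegative integers $u_i$ that are not all zero. This follows from (Z2), from $u_r=z_{\ell-1}+1$, and from Lemma~\ref{lem:zeros}, respectively.
So $\beta^{-r}P_\pi(\beta)=1-\sum_i u_i\beta^{-i}$ is at most $0$ at $\beta=1$ and increases strictly with limit $1$, as required.

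In case (d), Lemma~\ref{lem:zeros} shows that $P_\pi(1)=-(z_k+\dots+z_{n-1})<0$ and that infinitely many digits $z_i$ are nonzero.
Hence $1-x_\ell(\beta)$, which has the sign of $P_\pi(\beta)$, increases continuously and strictly from $-\infty$ to $1$ on $(1,\infty)$. This completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The values of $B(\pi)$ below agree with those tabulated in~\cite{Elibeta}.

\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For $\pi=3421$, the list is $|\,3\ 1\,|\,2$, the infinite word is $1210^\infty$, and $\ell=2$.
The condition $x_\ell<1$ reads $2/\beta+1/\beta^2<1$, so $B(\pi)=1+\sqrt2$. As always when $c=1$, there are no ties to break.

\item For $\pi=1324$, the list is $1\ 3\,|\,2$, with $k=2$ and $\ell=4$. The infinite word is $(01)^\infty$, and case (b) gives $P_\pi(\beta)=\beta^2-\beta-1$, so $B(\pi)=(1+\sqrt5)/2$.
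At $\beta=2$ we have $(x_1,\dots,x_4)=(\frac13,\frac23,\frac13,\frac23)$.
The perturbed orbit $0.34,\ 0.68,\ 0.36,\ 0.72$ breaks both ties and has pattern $\pi$.

\item For $\pi=1423$, we have $k=3$ and $\ell=2$, and the infinite word is $021^\infty$.
Case (d) gives $P_\pi(\beta)=p_{21}(\beta)-p_2(\beta)=\beta^2-3\beta+1$, so $B(\pi)=(3+\sqrt5)/2$.
At $\beta=3$ we have $(x_1,\dots,x_4)=(\frac5{18},\frac56,\frac12,\frac12)$, and $\pi$ is realized by the perturbed orbit $0.28,\ 0.84,\ 0.52,\ 0.56$.
\end{enumerate}

\end{document}
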